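\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}{Problem}
\newtheorem{thmmain}{Theorem}
\theoremstyle{definition}
\newtheorem*{dfn-nn}{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\rank}{rank}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\Db}{\mathcal{D}^{\mathrm b}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
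\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ox}{\otimes}
\numberwithin{equation}{section}

\title[Sphere-like objects on blow-ups]{Sphere-like objects and composition series on very general blow-ups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X_n$ be the blow-up of the complex projective plane at $n$ very
general points. We prove that $\Db(X_n)$ contains a bouquet
$2$-sphere-like object if and only if $n\geq10$. This settles a problem
left open by Hirano, Kalck and Ouchi. For every $n\geq10$ we also
construct an admissible subcategory of $\Db(X_n)$ with composition
series of different lengths, and the number of lengths grows at least
linearly with $n$. In the other direction, we show that over any algebra
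of finite global dimension the terms of a composition series are closed
under very general deformation. Hence for $n\leq9$ no composition series
begins with a bouquet sphere-like object of any degree, and all weighted
projective lines have the Jordan--Dedekind property. We do not decide
whether $\Db(X_n)$ itself has this property.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

We work over $\bbC$. We write $\Db(X)$ for the bounded derived category
of coherent sheaves on a variety $X$, and $\Db(\Gamma)$ for that of
finite-dimensional modules over a finite-dimensional algebra $\Gamma$.
Let $\pi:X_n\to\bbP^2$ be the blow-up of $n$ very general points
$p_1,\ldots,p_n$. Here very general means that the tuple avoids a
countable union of proper closed subsets of $(\bbP^2)^n$.

Hirano, Kalck and Ouchi \cite{HKO} introduced composition series of
triangulated categories as a generalization of full exceptional
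collections. We recall their terminology.

\begin{dfn-nn}
A nonzero triangulated category is \emph{simple} if it has no nonzero
proper thick subcategory. A \emph{composition series} of $\calT$ of
length $l$ is a chain of thick subcategories
\[
 0=\calS_0\subset\calS_1\subset\cdots\subset\calS_l=\calT
\]
with simple Verdier quotients $\calS_i/\calS_{i-1}$. The set of all
lengths is denoted by $\LS(\calT)$. If it has one element, $\calT$ has
the \emph{Jordan--Dedekind property}. For $m\geq1$ and $d\ne0$, an object
$B$ is \emph{$m$-bouquet $d$-sphere-like} if
\[
 \Hom^*(B,B)\cong\bbC\oplus\bbC^m[-d].
\]
For $m=1$ it is called \emph{$d$-sphere-like}, as in \cite{HKP}.
\end{dfn-nn}

A line bundle on a smooth rational curve of self-intersection at most
$-2$ on a surface is bouquet $2$-sphere-like. These objects are the
reason why the Jordan--Dedekind property fails on toric surfaces
containing such a curve \cite[Theorems~1.1 and~1.2]{HKO}. The surfaces
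$X_n$ have no curves of this kind \cite[Proposition~2.3]{dF}, and
$\Db(X_n)$ has no spherical objects \cite[Theorem~1.1]{HK}. Moreover,
the proper admissible subcategories of $\Db(\bbP^2)$ have the
Jordan--Dedekind property \cite[Corollary~1.6]{HKO}. This led Hirano,
Kalck and Ouchi to ask whether $\Db(X_n)$ has it
\cite[Question~1.3]{HKO}. In the footnote preceding their question they
leave open whether the objects behind their counterexamples occur on
$X_n$.

\begin{prb}[Hirano--Kalck--Ouchi]\label{prb:main}
Does $\Db(X_n)$ contain a bouquet $2$-sphere-like object?
\end{prb}

The closest earlier constructions are those of Krah \cite{Krah}, who
found a non-full exceptional collection of maximal length on $X_{10}$,
and of Coskun and Huizenga \cite{CH}, who studied moduli spaces of rank
two bundles with determinant $\omega_{X_n}$. Their bundles include the
nonsplit extension of $\omega_{X_{11}}$ by $\calO_{X_{11}}$. One can
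check that it is $2$-sphere-like, so an example with eleven points is
implicit in \cite{CH}. We answer Problem~\ref{prb:main} for every $n$.

\begin{thmmain}\label{thm:main}
The category $\Db(X_n)$ contains a bouquet $2$-sphere-like object if and
only if $n\geq10$. More precisely:
\begin{enumerate}
\item if $n\leq9$, every bouquet $d$-sphere-like object has $d=1$;
\item if $n\geq10$, there is a $2$-sphere-like object;
\item if $r$ is the rank of an exceptional bundle on $\bbP^2$ and
      $m=r^2(n-9)-1$ is positive, there is an $m$-bouquet
      $2$-sphere-like object.
\end{enumerate}
In particular, bouquets of unbounded size occur on each $X_n$ with
$n\geq10$.
\end{thmmain}

The objects in (3) are the cones of the morphisms $F\to F\ox\omega[2]$
given by Serre duality, where $F$ is pulled back from the plane. On an
Enriques surface the same cone, for a line bundle $F$, is one of the
$3$-spherical objects of \cite{LNSZ}. On $X_n$ its positive
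self-extensions are the cohomology groups of $\sEnd(F)\ox\omega^{-1}$,
shifted by one. They lie in degree two once the ten points admit no
anticanonical curve. A variant of this cone gives (2). For (1) we
restrict to a smooth anticanonical curve, a method used for exceptional
objects by Kuleshov and Orlov \cite{KO}.

A sphere-like object generates a simple subcategory, but the quotient by
it need not have a composition series. The next theorem supplies
admissible subcategories in which it does.

\begin{thmmain}\label{thm:lengths}
For every $n\geq10$ there is an exceptional pair in $\Db(X_n)$ generating
an admissible subcategory with composition series of lengths two and
three. If $k=n-9\geq2$, there is an exceptional collection of $k$ line
bundles generating an admissible subcategory $\calA$ with
\[
 \{k,k+1,\ldots,k+\lfloor k/2\rfloor\}\subseteq\LS(\calA).
\]
\end{thmmain}

Thus \cite[Corollary~1.6]{HKO} does not extend to very general blow-ups,
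and rational curves of self-intersection at most $-2$ are not needed for
an admissible subcategory to have series of different lengths. The proof
produces exceptional pairs whose morphisms occupy two consecutive degrees.

For $n\leq9$, Theorem~\ref{thm:main} leaves the bouquet $1$-sphere-like
objects. These exist, and they also generate simple subcategories. We
exclude them from composition series by a general result on deformations.
By a \emph{family} over a smooth connected affine curve $T$ we mean a
bounded complex $\calE$ of finitely generated projective
$\Gamma\ox\calO(T)$-modules. Its fibre at a closed point $b$ is $\calE_b$.

\begin{thmmain}\label{thm:deformation}
Let $\Gamma$ be a finite-dimensional algebra of finite global dimension.
Let $\calS_0\subset\cdots\subset\calS_l$ be a composition series of an
admissible subcategory of $\Db(\Gamma)$, and let $\calE$ be a family over
$T$. If one fibre of $\calE$ belongs to $\calS_i$, then $\calE_b\in\calS_i$
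for all but countably many closed points $b\in T$.
\end{thmmain}

The proof starts from an unbounded complex orthogonal to the special
fibre. Passing to Laurent series makes it orthogonal to the generic
fibre, and an embedding of fields carries it to a very general fibre.

We draw two conclusions. For $n\leq9$, the first term of a composition
series of an admissible subcategory of $\Db(X_n)$ never contains a bouquet
sphere-like object. Also, every composition series on a weighted
projective line comes from a full exceptional collection. For path
algebras of acyclic quivers, and hence for domestic weights, this is
\cite[Theorem~1.5]{HKO}, where it is deduced from a theorem of Asai. Our
argument covers tubular and wild weights as well.

These results do not answer \cite[Question~1.3]{HKO}. We do not know
whether the orthogonal complements of the subcategories in
Theorem~\ref{thm:lengths} have composition series; see
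Remark~\ref{rmk:complement}.

Section~\ref{sec:cones} computes the self-extensions of the cones.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:threshold} and
Theorem~\ref{thm:lengths} in Section~\ref{sec:lengths}.
Section~\ref{sec:deformation} contains the proof of
Theorem~\ref{thm:deformation} and its two applications.
Section~\ref{sec:questions} lists what remains open.

\subsection*{Conventions}
We put $\Hom^q(U,W)=\Hom(U,W[q])$, and $\bbC^m[-d]$ is a graded vector
space concentrated in degree $d$. An exceptional pair $(U,W)$ satisfies
$\Hom^*(W,U)=0$. The thick subcategory generated by $U$ is $\thick(U)$.
On $X_n$ we write $H$ for the pullback of a line, $E_i$ for the
exceptional curve over $p_i$, and $K=-3H+\sum_iE_i$ for the canonical
divisor. We abbreviate $\calO(K)$ to $\omega$ and $H^q(X_n,\calO(D))$ to
$H^q(D)$. For $n\geq n'$, derived pullback along $X_n\to X_{n'}$ is fully
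faithful.

\section{Cones between exceptional objects}\label{sec:cones}

All the objects needed for Theorem~\ref{thm:main} come from one
computation. It is the usual computation for a mutation, except that the
two objects are not assumed to be semiorthogonal.

\subsection{The coevaluation cone}

\begin{lem}\label{lem:cone}
Let $U,W$ be exceptional objects on a smooth projective variety. Suppose
that $V=\Hom^*(U,W)$ is concentrated in degree zero and that
$\Hom^0(W,U)=0$. Define $B$ by the coevaluation triangle
\begin{equation}\label{eq:coev}
 U\longrightarrow V^\vee\ox W\longrightarrow B\longrightarrow U[1].
\end{equation}
Then, for every $q\in\bbZ$,
\[
 \Hom^q(B,B)\cong\Hom^q(U,U)\oplus\bigl(V\ox\Hom^{q+1}(W,U)\bigr).
\]
\end{lem}
\begin{proof}
The first arrow of \eqref{eq:coev} induces an isomorphism on
$\Hom^*(-,W)$. Hence $\Hom^*(B,W)=0$, and applying $\Hom^*(B,-)$ gives
$\Hom^q(B,B)\cong\Hom^{q+1}(B,U)$. Now apply $\Hom^*(-,U)$. The maps
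$V\ox\Hom^q(W,U)\to\Hom^q(U,U)$ all vanish, because the target is zero
for $q\ne0$ and the source is zero for $q=0$. We obtain exact sequences
\[
 0\to\Hom^q(U,U)\to\Hom^{q+1}(B,U)\to V\ox\Hom^{q+1}(W,U)\to0.\qedhere
\]
\end{proof}

\subsection{Bundles pulled back from the plane}
Let $F$ be an exceptional vector bundle on $\bbP^2$. Put $U=\pi^*F$ and
$W=\pi^*F\ox\omega[2]$. Serre duality gives $\Hom^*(U,W)=\bbC$, and
$\Hom^0(W,U)=0$ for degree reasons. Let $B_F$ be the cone in
\eqref{eq:coev}. If $Z=\{p_1,\ldots,p_n\}$, then
$R\pi_*\omega^{-1}=\calI_Z(3)$. Lemma~\ref{lem:cone} therefore gives
\begin{equation}\label{eq:serrecone}
 \Hom^*(B_F,B_F)\cong
 \bbC\oplus H^*\bigl(\bbP^2,\sEnd(F)\ox\calI_Z(3)\bigr)[-1].
\end{equation}
For $F=\calO$ the last cohomology has dimension $|n-10|$. Thus $B_\calO$
is $(10-n)$-bouquet $1$-sphere-like for $n\leq9$, exceptional for $n=10$,
and $(n-10)$-bouquet $2$-sphere-like for $n\geq11$.

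\begin{prp}\label{prp:bundles}
If $n\geq10$ and $F$ has rank $r$, then
\[
 \Hom^*(B_F,B_F)\cong\bbC\oplus\bbC^{\,r^2(n-9)-1}[-2].
\]
\end{prp}
\begin{proof}
We compute the cohomology of $\sEnd(F)\ox\calI_Z(3)$. The trace splits
$\sEnd(F)=\calO\oplus N$, where $N$ is self-dual. Since $F$ is
exceptional, $H^*(N)=0$. By Serre duality also $H^*(N(-3))=0$.

Let $Z'$ be the nine base points of a general pencil of cubics. Tensoring
the Koszul resolution
\[
 0\longrightarrow\calO(-3)\longrightarrow\calO^{\oplus2}
 \longrightarrow\calI_{Z'}(3)\longrightarrow0
\]
with $N$ shows that $H^0(N\ox\calI_{Z'}(3))=0$. By semicontinuity this
holds for nine general points, and hence for the larger set $Z$. No cubic
contains $Z$, so $H^0(\sEnd(F)\ox\calI_Z(3))=0$.

The second cohomology equals $H^2(\sEnd(F)(3))$, which is dual to
$\Hom(F,F(-6))$. A nonzero element of the latter space, multiplied by a
sextic, would be a nonzero noninvertible endomorphism of $F$. So only the
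first cohomology remains. Riemann--Roch and $c_1(\sEnd(F))=0$ give
\[
 \chi\bigl(\sEnd(F)\ox\calI_Z(3)\bigr)=1+9r^2-nr^2.
\]
The assertion follows from \eqref{eq:serrecone}.
\end{proof}

\section{Proof of the ten-point criterion}\label{sec:threshold}

\subsection{A sphere-like object for ten points}
On $X_{10}$ the smallest bouquet in Proposition~\ref{prp:bundles} has
$m=3$. To reach $m=1$ we use a known case of the Harbourne--Hirschowitz
conjecture. We write $(d;m_1,\ldots,m_n)$ for the divisor
$dH-\sum_im_iE_i$, with exponents denoting repeated entries. Its Euler
characteristic is
\[
 \chi=\binom{d+2}2-\sum_i\binom{m_i+1}2.
\]

\begin{thm}[Dumnicki--Jarnicki \cite{DJ}]\label{thm:DJ}
Let $D=(d;m_1,\ldots,m_n)$ with $n\geq3$. Suppose that $0\leq m_i\leq11$
for all $i$ and that $d$ is at least the sum of the three largest $m_i$.
Then $h^0(D)=\max\{\chi(D),0\}$.
\end{thm}

Dumnicki and Jarnicki prove the conjecture for all multiplicities at most
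$11$. The inequality on $d$ says that $D$ is in standard form, and for
such divisors the conjecture is the stated equality. The theorem is used
in the same way in \cite{Krah}. Since $H^2(D)=0$ for $d\geq0$, it
determines all of $H^*(D)$.

\begin{prp}\label{prp:ten}
Let $G=(9;3^8,2^2)$ on $X_{10}$. The cone of a nonzero morphism
$\calO\to\calO(K-G)[2]$ is $2$-sphere-like.
\end{prp}
\begin{proof}
We have $G-K=(12;4^8,3^2)$ and
\[
 \chi(G)=55-48-6=1,\qquad \chi(G-K)=91-80-12=-1.
\]
Theorem~\ref{thm:DJ} applies to both divisors, so $H^*(G)=\bbC$ and
$H^*(G-K)=\bbC[-1]$. Put $U=\calO$ and $W=\calO(K-G)[2]$. Then
\[
 \Hom^q(U,W)\cong H^{-q}(G)^\vee,\qquad \Hom^q(W,U)=H^{q-2}(G-K).
\]
Thus $\Hom^*(U,W)=\bbC$ and $\Hom^*(W,U)=\bbC[-3]$. Apply
Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Restriction to an anticanonical curve}
Nine general points lie on a unique cubic, which is smooth. For a fixed
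nonzero tuple $(d;m_1,\ldots,m_9)$, the triviality of
$\calO(d)(-\sum_im_ip_i)$ on this cubic is a proper closed condition on
the points. Indeed, if some $m_i\ne0$ we can move $p_i$ along the cubic,
and otherwise the degree is nonzero. Adding auxiliary points when $n<9$,
we obtain for every $n\leq9$ a smooth curve $C\in|-K|$ on $X_n$ such that
\begin{equation}\label{eq:injective}
 \Pic(X_n)\longrightarrow\Pic(C)\quad\text{is injective.}
\end{equation}
In particular, every curve on $X_n$ meets $C$.

\begin{prp}\label{prp:nine}
If $n\leq9$ and $B\in\Db(X_n)$ is bouquet $d$-sphere-like, then $d=1$.
\end{prp}
\begin{proof}
Let $B_C$ be the derived restriction of $B$ to $C$. Suppose first that
$B_C=0$. Then the support of $B$ is disjoint from $C$, so it is finite.
Hence $B\ox\omega\cong B$, and Serre duality gives $\Hom^2(B,B)\cong\bbC$.
It follows that $B$ is $2$-sphere-like and $\chi(B,B)=2$. But the Euler
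pairing of two objects with finite support is zero. Therefore $B_C\ne0$.

The sequence $0\to\omega\to\calO\to\calO_C\to0$ and Serre duality give a
long exact sequence
\begin{multline}\label{eq:les}
 \cdots\to\Hom^{2-q}(B,B)^\vee\to\Hom^q(B,B)\\
 \to\Hom^q(B_C,B_C)\to\Hom^{1-q}(B,B)^\vee\to\cdots.
\end{multline}
Assume that $d\ne1$, so that $\Hom^1(B,B)=0$. The restriction map
$\bbC=\End(B)\to\End(B_C)$ is then surjective, and hence bijective. Thus
$B_C$ is indecomposable. On a smooth curve this means that it is a shift
of a sheaf, so $\Hom^q(B_C,B_C)=0$ for $q\notin\{0,1\}$.

If $d=2$, then \eqref{eq:les} embeds $\Hom^2(B,B)^\vee$ in the kernel of
$\End(B)\to\End(B_C)$, which is zero. If $d\ne2$, then
$2-d\notin\{0,d\}$, and the two neighbours of $\Hom^d(B,B)$ in
\eqref{eq:les} vanish. In both cases $\Hom^d(B,B)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
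Part (1) is Proposition~\ref{prp:nine}. For (2), pull back the object of
Proposition~\ref{prp:ten} to $X_n$. Part (3) is
Proposition~\ref{prp:bundles}. The last assertion follows because the
ranks of exceptional bundles on $\bbP^2$ are unbounded \cite{DLP}.
\end{proof}

\begin{rmk}
The criterion in the first sentence of Theorem~\ref{thm:main} does not
depend on Theorem~\ref{thm:DJ}. It already follows from
Propositions~\ref{prp:nine} and~\ref{prp:bundles}, with $F$ the tangent
bundle.
\end{rmk}

\section{Composition series of different lengths}\label{sec:lengths}

Thick subcategories of a Verdier quotient $\calT/\calS$ correspond to
thick subcategories of $\calT$ containing $\calS$. Hence composition
series of $\calS$ and of $\calT/\calS$ can be concatenated. For a
semiorthogonal decomposition $\calT=\langle\calA_1,\ldots,\calA_s\rangle$
this gives
\begin{equation}\label{eq:sum}
 \LS(\calA_1)+\cdots+\LS(\calA_s)\subseteq\LS(\calT).
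\end{equation}

\subsection{Pairs with morphisms in two degrees}
The next lemma is the mechanism of \cite{HKO}, stated without reference
to a negative curve. For the algebras with two simple modules that occur
in its proof, compare \cite{LY}.

\begin{lem}\label{lem:pair}
Let $(U,W)$ be an exceptional pair on a smooth projective variety, with
$\Hom^*(U,W)\cong\bbC^b[-q]\oplus\bbC^a[-q-1]$ and $a,b\geq1$. Then
$\{2,3\}\subseteq\LS(\langle U,W\rangle)$.
\end{lem}
\begin{proof}
The pair itself gives a series of length two. After shifting $W$ we may
assume that $q=0$.

Consider the quiver with $b$ arrows $1\to2$ and $a$ arrows $2\to1$. Let
$\Lambda$ be its path algebra modulo all paths $1\to2\to1$. The simple
representations $S_i$ and their projective covers $P_i$ fit into exact
sequences
\begin{equation}\label{eq:resolutions}
 0\to S_2^{\oplus b}\to P_1\to S_1\to0,\qquad
 0\to P_1^{\oplus a}\to P_2\to S_2\to0.
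\end{equation}
They show that $(S_2,P_1)$ is a full exceptional pair in $\Db(\Lambda)$
with $\Hom^*(S_2,P_1)\cong\bbC^b\oplus\bbC^a[-1]$. The dg endomorphism
algebra of any exceptional pair is quasi-isomorphic to the subalgebra
spanned by the two identities and by cocycles representing a basis of the
morphisms between the two objects. It is therefore determined by this
graded vector space. Derived Morita theory gives
$\langle U,W\rangle\simeq\Db(\Lambda)$.

By \eqref{eq:resolutions}, the minimal projective resolution of $S_1$ is
\[
 0\to P_1^{\oplus ab}\to P_2^{\oplus b}\to P_1\to S_1\to0.
\]
So $S_1$ is $ab$-bouquet $2$-sphere-like. The thick subcategory generated
by a bouquet sphere-like object is simple \cite[Section~2.1]{HKO}.

The algebra $R=\End(P_2)$ is local and commutative, and its radical has
dimension $ab$ and square zero. The functor $\Hom(P_2,-)$ identifies the
category of finite $R$-modules with the Serre quotient of the category of
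finite $\Lambda$-modules by the sums of copies of $S_1$. By
\cite[Theorem~3.2]{Miyachi} it induces an equivalence
$\Db(\Lambda)/\thick(S_1)\simeq\Db(R)$.

Since $R$ has one prime ideal, $\Perf(R)$ is simple by the
Hopkins--Neeman theorem \cite[Theorem~1.5]{Neeman1}. The quotient
$\Db(R)/\Perf(R)$ is nonzero because $R$ is not regular. Each of its
objects is a shift of a submodule of the radical of a free module, and
such a submodule is a sum of copies of the residue field. So this
quotient is simple too. The three simple factors give a series of length
three.
\end{proof}

\subsection{Line bundles for at least eleven points}
Let $k=n-9\geq2$, and let $M=3H-E_1-\cdots-E_9$. Define
\[
 L_j=\calO(-jM+E_{9+j}),\qquad 1\leq j\leq k.
\]

\begin{prp}\label{prp:linebundles}
The sequence $L_1,\ldots,L_k$ is exceptional, and
$\Hom^*(L_i,L_j)\cong\bbC[-1]\oplus\bbC[-2]$ for $i<j$.
\end{prp}
\begin{proof}
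On $X_9$ the divisor $M$ is the class of the anticanonical curve $C$. By
\eqref{eq:injective}, for $s\geq1$ the degree-zero line bundle
$\calO_C(sM)$ is nontrivial, and so it has no cohomology. Induction on
$s$ gives $H^*(X_9,\calO(sM))=\bbC$ for $s\geq0$, spanned by a section
with divisor $sC$. Serre duality then gives
$H^*(X_9,\calO(-sM))=\bbC[-2]$ for $s\geq1$.

Pushing forward to $X_9$, we obtain for $i\ne j$
\[
 \Hom^*(L_i,L_j)=H^*\bigl(X_9,\calO((i-j)M)\ox\calI_{p_{9+i}}\bigr).
\]
The point $p_{9+i}$ does not lie on $C$. If $i>j$, evaluation at this
point is an isomorphism, so the right-hand side vanishes. If $i<j$, the
point contributes $\bbC[-1]$ and the line bundle contributes $\bbC[-2]$.
Finally, all line bundles on a rational surface are exceptional.
\end{proof}

Under the equivalence in Lemma~\ref{lem:pair}, the sphere-like module
$S_1$ corresponds to a shift of the rank two bundle given by the nonsplit
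extension of $L_1$ by $L_2$.

\subsection{A pair for ten points}
For $n=10$ we mutate three of the line bundles of Krah's collection
\cite{Krah}.

\begin{prp}\label{prp:tenpair}
There is an exceptional pair $(U,W)$ on $X_{10}$ such that
$\Hom^*(U,W)\cong\bbC^3[-2]\oplus\bbC^2[-3]$.
\end{prp}
\begin{proof}
Put $A=(6;1,2^9)$ and $A'=(19;6^{10})$. Theorem~\ref{thm:DJ} applies to
all six divisors in the following table.
\[
\begin{array}{c|c|c|c}
 D&\chi(D)&K+D&\chi(K+D)\\\hline
 A=(6;1,2^9)&0&(3;0,1^9)&1\\
 A'-A=(13;5,4^9)&0&(10;4,3^9)&2\\
 A'=(19;6^{10})&0&(16;5^{10})&3
\end{array}
\]
Let $N_0=\calO$, $N_1=\calO(-A)$ and $N_2=\calO(-A')$. The second column
shows that they form an exceptional sequence. The last column and Serre
duality give
\begin{gather*}
 \Hom^*(N_0,N_1)=\bbC[-2],\qquad \Hom^*(N_1,N_2)=\bbC^2[-2],\\
 \Hom^*(N_0,N_2)=\bbC^3[-2].
\end{gather*}
Define $U$ by a triangle $N_1[1]\to U\to N_0\to N_1[2]$ whose last arrow
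is nonzero, and put $W=N_2$. Then $U$ is exceptional by
Lemma~\ref{lem:cone}, and $\Hom^*(W,U)=0$. In the long exact sequence for
$\Hom^*(-,W)$, the object $N_0$ contributes $\bbC^3$ in degree two and
$N_1[1]$ contributes $\bbC^2$ in degree three. The connecting map sends
the latter space to $\Hom^4(N_0,N_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
An exceptional collection generates an admissible subcategory. For the
first assertion, pull back the pair of Proposition~\ref{prp:tenpair} and
apply Lemma~\ref{lem:pair}. For the second, let
$\calA=\langle L_1,\ldots,L_k\rangle$. Group the line bundles into
$\lfloor k/2\rfloor$ consecutive pairs, with one bundle left over if $k$
is odd. By Proposition~\ref{prp:linebundles} and Lemma~\ref{lem:pair},
each pair can contribute either two or three to the length. Apply
\eqref{eq:sum}.
\end{proof}

\begin{rmk}\label{rmk:complement}
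On $X_{10}$ the pair $(\calO,\omega)$ is exceptional, because
$H^*(-K)=0$. Let $\calC={}^\perp\langle\calO,\omega\rangle$. If $\calC$
has a composition series, then $\Db(X_n)$ fails the Jordan--Dedekind
property for all $n\geq11$. To see this, let $\omega'$ be the pullback of
$\omega$ to $X_{11}$. The subcategory
\[
 \langle\calO,\omega',\calO_{E_{11}}\rangle
 =\langle\calO,\omega'(-E_{11}),\omega'\rangle
\]
has orthogonal complement equivalent to $\calC$, and
$\Hom^*(\calO,\omega'(-E_{11}))\cong\bbC[-1]\oplus\bbC[-2]$. So
Lemma~\ref{lem:pair} and \eqref{eq:sum} apply. Each further blow-up adds
one exceptional object.

However, such a series cannot come from an exceptional collection. The
group $K_0(\calC)$ consists of the classes $v$ with
$\chi(v,\calO)=\chi(\calO,v)=0$. By Riemann--Roch,
\[
 \chi(v,w)-\chi(w,v)=K\cdot\bigl(\rank(w)c_1(v)-\rank(v)c_1(w)\bigr).
\]
Hence $K\cdot c_1$ vanishes on $K_0(\calC)$, and the Euler form of
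$\calC$ is symmetric. A full exceptional collection would have the
identity as its Gram matrix. But $D=E_1+E_2-2K$ satisfies $K\cdot D=0$
and $D^2=2$. The class $v$ with rank zero, $c_1(v)=D$ and
$\chi(\calO,v)=0$ thus lies in $K_0(\calC)$ and has $\chi(v,v)=-2$.
\end{rmk}

\section{Deformations in composition series}\label{sec:deformation}

In this section $\Gamma$ is a finite-dimensional algebra of finite global
dimension. We represent objects of $\Db(\Gamma)$ by bounded complexes of
finitely generated projective modules.

\subsection{Generation in a family}

\begin{lem}\label{lem:generation}
Let $\calE$ be a family over $T$, let $o\in T$ be a closed point, and let
$G\in\Db(\Gamma)$. If $G\notin\thick(\calE_o)$, then
$G\notin\thick(\calE_b)$ for all but countably many closed points $b$.
\end{lem}
\begin{proof}
The algebra $\Gamma$, the pointed curve $(T,o)$ and the complexes $\calE$
and $G$ are defined over a countable algebraically closed subfield
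$\kappa\subset\bbC$. Denote the models by primes, and let $R$ be the
coordinate ring of $T'$. Then $G'\notin\thick(\calE'_o)$, since otherwise
extension of scalars would contradict the hypothesis.

In the unbounded derived category of $\Gamma'$ there is a triangle
$N\to G'\to M$, where $N$ lies in the localizing subcategory generated by
$\calE'_o$ and $\Hom^*(\calE'_o,M)=0$. A compact object in this
localizing subcategory belongs to $\thick(\calE'_o)$
\cite[Lemma~2.2]{Neeman2}. So $G'$ is not a summand of $N$, and
$\Hom(G',M)\ne0$.

Completion at $o$ gives an embedding $R\subset\kappa[[t]]$. Form the
complexes $M[[t]]$ and $M((t))=M[[t]][t^{-1}]$ term by term. The terms of
the Hom complex
\[
 Q=\Hom_{\Gamma'\ox R}(\calE',M[[t]])
\]
are direct summands of finite sums of terms of $M[[t]]$. They are
therefore $t$-adically complete and have no $t$-torsion. The quotient
$Q/tQ=\Hom_{\Gamma'}(\calE'_o,M)$ is acyclic. So every cocycle of $Q$ is
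a coboundary plus $t$ times a cocycle, and iterating shows that $Q$ is
acyclic. On the other hand,
\[
 \Hom_{\Gamma'}(G',M((t)))=\Hom_{\Gamma'}(G',M)((t))
\]
is not acyclic, because $V\mapsto V((t))$ is exact and faithful on vector
spaces.

A closed point $b\in T$ is a $\kappa$-algebra homomorphism $R\to\bbC$.
If it is not injective, it is one of the countably many $\kappa$-points
of $T'$. Suppose that it is injective. The fraction field of $R$ is
countable, and $\kappa((t))$ has the cardinality of the continuum. Hence
$b$ extends to an embedding of fields $\kappa((t))\to\bbC$. Put
\[
 M_b=M((t))\ox_{\kappa((t))}\bbC,
\]
a complex of $\Gamma$-modules. Then
$\Hom_\Gamma(\calE_b,M_b)=Q[t^{-1}]\ox_{\kappa((t))}\bbC$ is acyclic,
whereas $\Hom_\Gamma(G,M_b)$ is not. Thus $G\notin\thick(\calE_b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deformation}]
Suppose that $\calE_o\in\calS_i$. We show by descending induction on
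$j\geq i$ that $\calE_b\in\calS_j$ for all but countably many $b$.

Since $\calS_l$ is admissible, it is the right orthogonal of a single
object, namely the projection of $\Gamma$ to ${}^\perp\calS_l$. The case
$j=l$ therefore follows from semicontinuity.

Assume the claim for some $j>i$. Each simple factor is generated by any
of its nonzero objects, so $\calS_{j-1}=\thick(G_0)$ for some $G_0$.
Choose $G\in\calS_j\setminus\calS_{j-1}$. Then
$G\notin\thick(G_0\oplus\calE_o)$. By Lemma~\ref{lem:generation} and the
induction hypothesis,
\[
 \calS_{j-1}\subseteq\thick(G_0\oplus\calE_b)\subsetneq\calS_j
\]
for all but countably many $b$. Since $\calS_j/\calS_{j-1}$ is simple,
the first inclusion is an equality.
\end{proof}

\subsection{Rigidity of the first term}

\begin{prp}\label{prp:rigid}
In the situation of Theorem~\ref{thm:deformation}, let $B\in\calS_1$
satisfy $\End(B)=\bbC$ and $\Hom^q(B,B)=0$ for $q<0$ and for $q=2$. Then
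$\Hom^1(B,B)=0$.
\end{prp}
\begin{proof}
We have $\calS_1=\thick(B)$, and $B$ is a simple-minded collection in
this category. Thus $\calS_1$ has a bounded $t$-structure whose heart is
a length category with unique simple object $B$; see \cite{AN,KY}.

We claim that every $B'\in\calS_1$ with $\End(B')=\bbC$ and no negative
self-extensions is a shift of $B$. Let $u\leq v$ be the smallest and
largest degrees in which $B'$ has cohomology for this $t$-structure.
Choose an epimorphism $H^v(B')\to B$ and a monomorphism $B\to H^u(B')$.
The composite
\[
 B'\to H^v(B')[-v]\to B[-v]\to H^u(B')[-v]\to B'[u-v]
\]
is nonzero on $H^v$. Hence $u=v$ and the composite is invertible. So $B'$
is a summand of $B[-v]$, which proves the claim.

Represent $B$ by a minimal complex of projectives $(P,\partial)$. Let $Y$
be the affine scheme of all $\Gamma$-linear differentials on the graded
module $P$. The obstruction to lifting a deformation of $\partial$ along
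a small extension lies in $\Hom^2(B,B)=0$. Hence $Y$ is smooth at
$\partial$. Its tangent space consists of the degree-one cocycles of the
complex $\End(P,\partial)$. The tangent space of the orbit of $\partial$
under graded automorphisms of $P$ consists of the coboundaries.

Suppose that $\Hom^1(B,B)\ne0$. Then there is a family $(P,\partial_b)$
over a pointed curve $(T,o)$ such that $\partial_o=\partial$ and
$\partial_b$ is outside this orbit for all $b\ne o$. By semicontinuity,
after shrinking $T$ the complexes $\End(P,\partial_b)$ are exact in
negative degrees and have $\dim H^0\leq1$. The ranks of their
differentials in degrees $-2$ and $-1$ are lower semicontinuous and have
constant sum, so both are constant. The degree-zero coboundaries thus
form a subbundle. It does not contain the identity at $o$, and after
shrinking again it does not contain it anywhere. So each $(P,\partial_b)$
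has endomorphism ring $\bbC$ in $\Db(\Gamma)$.

By Theorem~\ref{thm:deformation}, $(P,\partial_b)\in\calS_1$ for some
$b\ne o$. By the claim it is homotopy equivalent to some
$(P,\partial)[j]$. The latter complex is minimal, so it is a direct
summand of $(P,\partial_b)$. The two have the same total dimension and
are therefore isomorphic as complexes. This forces $j=0$ and puts
$\partial_b$ in the orbit of $\partial$, a contradiction.
\end{proof}

\begin{cor}\label{cor:nine}
Let $n\leq9$. The first term of a composition series of an admissible
subcategory of $\Db(X_n)$ contains no bouquet sphere-like object.
\end{cor}
\begin{proof}
A smooth projective rational surface has a tilting bundle \cite{HP}, so
$\Db(X_n)\simeq\Db(\Gamma)$ with $\Gamma$ as above. By
Proposition~\ref{prp:nine}, a bouquet $d$-sphere-like object has $d=1$.
Proposition~\ref{prp:rigid} excludes this case.
\end{proof}

\begin{cor}\label{cor:lines}
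Let $\bbX$ be a weighted projective line of any weight type. Every
composition series of $\Db(\bbX)$ has the form
$\calS_i=\langle B_1,\ldots,B_i\rangle$ for a full exceptional collection
$B_1,\ldots,B_l$. In particular,
$\LS(\Db(\bbX))=\{\rank K_0(\bbX)\}$.
\end{cor}
\begin{proof}
The category of coherent sheaves on $\bbX$ is hereditary, and $\Db(\bbX)$
has a full strong exceptional collection \cite{GL}. In particular
$\Db(\bbX)\simeq\Db(\Gamma)$ with $\Gamma$ as above. We prove the first
assertion for all admissible subcategories $\calA$, by induction on the
length of the series.

By heredity, $\calS_1$ contains the cohomology sheaves of its objects. It
also contains the kernel, cokernel and image of any map between its
sheaves. Choose a nonzero sheaf $B\in\calS_1$ with $\dim\End(B)$ minimal.
Let $f$ be a nonzero endomorphism of $B$, with image $I$. Composition
with $B\to I$ and $I\to B$ embeds $\End(I)$ in $\End(B)$ as a vector
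space. By minimality the image contains the identity, so $f$ is
invertible. Thus $\End(B)=\bbC$.

Heredity and Proposition~\ref{prp:rigid} now show that $B$ is
exceptional, and $\calS_1=\langle B\rangle$. The quotient
$\calA/\calS_1$ is equivalent to the admissible subcategory
$\calA\cap{}^\perp B$, to which the induction hypothesis applies.
\end{proof}

\section{Further questions}\label{sec:questions}

Problem~\ref{prb:main} is settled by Theorem~\ref{thm:main}. The
Jordan--Dedekind property of $\Db(X_n)$ remains open, and our results
suggest different approaches on the two sides of $n=10$.
\begin{enumerate}
\item Does the category $\calC$ of Remark~\ref{rmk:complement} have a
composition series? If so, \cite[Question~1.3]{HKO} has a negative answer
for every $n\geq11$.
\item For $n\leq9$, is every simple thick subcategory of $\Db(X_n)$ that
is closed under very general deformation generated by an exceptional
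object? If so, Theorem~\ref{thm:deformation} and induction give a
positive answer for these $n$.
\item For which pairs $(m,d)$ does $\Db(X_{10})$ contain an $m$-bouquet
$d$-sphere-like object?
\end{enumerate}

\end{document}
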